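\documentclass{amsart}

\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cor}{Cor}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\numberwithin{equation}{section}

\title[Talagrand Inequalities in Several Variables]{Talagrand Inequalities for the Energy of Fekete Points and Beta Ensembles in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp transportation cost inequalities for the pluricomplex energy on $\R^d$ and $\C^d$, the limit energy of the multivariate Vandermonde determinant. Any two measures have a coupling along which this energy is convex. This gives the Talagrand and logarithmic Sobolev inequalities for every uniformly convex potential, with the same constants as on the line. For the quadratic potential we prove a stronger, symmetrized inequality of Blaschke--Santal\'o type. Both Talagrand inequalities have discrete versions with an explicit error term. From these we deduce Wasserstein bounds for Fekete points and sharp concentration for multivariate $\beta$-ensembles.
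\end{abstract}

\maketitle

\section{Introduction}

Talagrand's inequality \cite{T} for the standard Gaussian measure $\gamma$ states that $W_2(\mu,\gamma)^2\le 2H(\mu|\gamma)$, where $W_2$ is the quadratic Wasserstein distance and $H$ is the relative entropy. Fathi \cite{F} found the stronger inequality
\[
W_2(\mu,\nu)^2\le 2H(\mu|\gamma)+2H(\nu|\gamma)\qquad\text{for centered }\mu,
\]
which is dual to the functional Blaschke--Santal\'o inequality.

On the real line both have analogues for the logarithmic energy
\[
E^Q(\mu)=\int Q\,d\mu-\iint\log|x-y|\,\mu(dx)\mu(dy).
\]
If $Q-\rho x^2$ is convex and $\mu_Q$ minimizes $E^Q$, then
\begin{equation}\label{i1}
\rho\,W_2(\mu,\mu_Q)^2\le E^Q(\mu)-E^Q(\mu_Q).
\end{equation}
This is due to Biane and Voiculescu \cite{BV} for the semicircular law, and to Hiai, Petz and Ueda \cite{HPU} in general. Ledoux \cite{L} deduced it from a free Pr\'ekopa--Leindler inequality. Popescu \cite{P} proved it from the convexity of the energy along monotone transport, and gave a discrete version for Fekete points with applications to $\beta$-ensembles. Diez \cite{Di} proved the analogue of Fathi's inequality for the semicircular law.

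Fekete points and $\beta$-ensembles also exist in several variables. Let $\K$ be $\R$ or $\C$, let $X=\K^d$, and put
\[
A_k=\{\alpha\in\N^d:|\alpha|\le k\},\qquad N=N_k=\# A_k=\binom{k+d}{d}.
\]
The Vandermonde determinant of $\bx=(x_1,\dots,x_N)\in X^N$ is $V_k(\bx)=\det(x_i^\alpha)_{i\le N,\,\alpha\in A_k}$. Let $\cQ$ be the set of continuous $Q:X\to\R$ such that $Q\ge a|x|^2-b$ for some $a,b>0$. For $Q\in\cQ$ define
\begin{equation}\label{Ek}
E_k^Q(\bx)=\frac1N\sum_{i=1}^NQ(x_i)-\frac{2}{kN}\log|V_k(\bx)|,\qquad \Delta_k^Q=\min_{X^N}E_k^Q .
\end{equation}
The minimizers are the Fekete configurations. The limit $I^Q=\lim_k\Delta_k^Q$ exists, and is a multiple of the logarithm of the weighted transfinite diameter. For $\mu$ in $\cP_2(X)$, the probability measures with finite second moment, the \emph{pluricomplex energy} is the Legendre transform
\begin{equation}\label{E}
E(\mu)=\sup_{Q\in\cQ}\Big\{I^Q-\int Q\,d\mu\Big\},\qquad E^Q(\mu)=E(\mu)+\int Q\,d\mu .
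\end{equation}
Up to normalization, this is the energy of Berman, Boucksom, Guedj and Zeriahi \cite{BBGZ}; see also \cite{BL}. For $d=1$ it is the logarithmic energy, and \eqref{Ek} is the discrete energy of \cite{P}. For every $d$, the functional $E^Q-I^Q$ is the large deviation rate function of the multivariate $\beta$-ensembles \cite{Be,BL}. Its minimizer $\mu_Q$ is a complex Monge--Amp\`ere measure and is the limit distribution of the Fekete points \cite{BB,BBW}.

For $d\ge2$ the energy is not a sum over pairs, the points cannot be ordered, and no matrix model is at hand. So the proofs of \eqref{i1} mentioned above do not apply. The quantitative results we know of in this setting, such as \cite{LO,DMN,DN}, concern $W_1$ or distances dual to H\"older norms, with unspecified constants. For the related Coulomb energy, inequalities in $W_1$ are proved in \cite{CHM}.

Our first aim is to show that \eqref{i1} nevertheless holds on $\R^d$ and on $\C^d$, with the same constant $\rho$, which is optimal (Theorem~\ref{TQ}). The reason is a form of displacement convexity: the energy is convex along a suitable coupling of any two measures (Theorem~\ref{coupling}). The sharp logarithmic Sobolev inequality follows as well.

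Our second aim is a symmetrized inequality (Theorem~\ref{S}). On $\R^d$, the equilibrium measure of $G(x)=|x|^2/2$ has density proportional to $(4-|x|^2)_+^{d/2}$, so it is a $d$-dimensional semicircular law. We prove that if one of $\mu,\nu$ is symmetric, then
\begin{equation}\label{i2}
W_2(\mu,\nu)^2\le 2\big(E^G(\mu)-I^G\big)+2\big(E^G(\nu)-I^G\big),
\end{equation}
with equality for every pair of mutually dual linear images of this law. There is a version without any symmetry assumption, and a version on $\C^d$.

Finally, \eqref{i1} and \eqref{i2} hold for finite configurations, with an error
\begin{equation}\label{eps}
\varepsilon_k=\frac{d\,(4+3\log(k+1))}{k}
\end{equation}
which does not depend on the potential. In the last section we use this to bound the energy and the Wasserstein deviations of $\beta$-ensembles (Theorem~\ref{B}).

The proofs are elementary and use no pluripotential theory. The Chebyshev constants of Section~2 go back to Zaharjuta \cite{Z}, and their weighted form to Witt Nystr\"om \cite{WN}. We bound them from below by isolating one coefficient of $p(x+y)$, as in the polynomial method for sumsets \cite{ANR}. The duality between a Pr\'ekopa--Leindler inequality and a statement about couplings is known for Shannon entropy \cite{LCCV}. Section~3 exploits the vanishing order of $\det(e^{\zeta x_i\cdot y_j})$, in the manner of Laurent's interpolation determinants \cite{La}.

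\section{Talagrand Inequalities}

Order $\N^d$ first by degree and then lexicographically, and denote this order by $\prec$. It is compatible with addition. Polynomials will be polynomials in the $d$ coordinates with complex coefficients. Call $p$ \emph{$\alpha$-monic} if $p=x^\alpha+\sum_{\alpha'\prec\alpha}c_{\alpha'}x^{\alpha'}$. For $Q\in\cQ$, the expression
\[
\|p\|_{k,Q}=\sup_X|p|e^{-kQ/2}
\]
is a norm on the space of all polynomials. For $\alpha\in A_k$ set
\[
T_k^Q(\alpha)=\min\{\|p\|_{k,Q}:p\text{ is $\alpha$-monic}\},\qquad U_k^Q=\frac1N\sum_{\alpha\in A_k}\log T_k^Q(\alpha).
\]
A product of monic polynomials is monic, so
\begin{equation}\label{sub}
T_{k+j}^Q(\alpha+\gamma)\le T_k^Q(\alpha)\,T_j^Q(\gamma).
\end{equation}
This section rests on an inequality in the opposite direction.

\begin{lemma}\label{key}
Let $k,j\ge1$ and $t=j/(k+j)$. Suppose that $Q,Q_0,Q_1\in\cQ$ satisfy
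\begin{equation}\label{hyp}
Q((1-t)x+ty)\le(1-t)Q_0(x)+tQ_1(y)\qquad\text{for all }x,y\in X.
\end{equation}
Then for $\alpha\in A_k$ and $\gamma\in A_j$,
\[
T_{k+j}^Q(\alpha+\gamma)\ge\frac{(\alpha+\gamma)!}{\alpha!\,\gamma!}\,(1-t)^{|\alpha|}\,t^{|\gamma|}\;T_k^{Q_0}(\alpha)\,T_j^{Q_1}(\gamma).
\]
\end{lemma}

\begin{proof}
The number $T_k^{Q_0}(\alpha)$ is the distance from $x^\alpha$ to the span of the earlier monomials. By the Hahn--Banach theorem there is a linear functional $\ell_0$ on all polynomials such that
\[
|\ell_0(p)|\le\|p\|_{k,Q_0},\qquad \ell_0(x^{\alpha'})=0\ \text{ for }\alpha'\prec\alpha,\qquad \ell_0(x^\alpha)=T_k^{Q_0}(\alpha).
\]
Choose $\ell_1$ in the same way for $j,Q_1,\gamma$. Let $p$ be $(\alpha+\gamma)$-monic and put $P(x,y)=p((1-t)x+ty)$.

Every monomial $x^{\alpha'}y^{\gamma'}$ of $P$ has $\alpha'+\gamma'\preceq\alpha+\gamma$. It is annihilated by $\ell_0\otimes\ell_1$ unless $\alpha'\succeq\alpha$ and $\gamma'\succeq\gamma$, and these conditions together force $\alpha'=\alpha$ and $\gamma'=\gamma$. Hence $(\ell_0\otimes\ell_1)(P)$ equals the right side of the asserted inequality. On the other hand, applying the two functionals in turn and then using \eqref{hyp},
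\[
|(\ell_0\otimes\ell_1)(P)|\le\sup_{x,y}|P(x,y)|\,e^{-kQ_0(x)/2-jQ_1(y)/2}\le\|p\|_{k+j,Q}.\qedhere
\]
\end{proof}

Next we record that everything takes place in a fixed ball $B_R=\{|x|\le R\}$.

\begin{lemma}\label{loc}
Suppose that $Q\in\cQ$ satisfies $Q\ge a|x|^2-b$ on $X$ and $Q\le b$ on $[-1,1]^d$. There is $R=R(a,b,d)$ such that, for all $k$ and all $p\ne0$ of degree at most $k$, the maximum points of $|p|e^{-kQ/2}$ lie in $B_R$. In particular Fekete points lie in $B_R$, and
\[
|\Delta_k^Q-\Delta_k^{Q'}|\le\sup_{B_R}|Q-Q'|
\]
for any $Q'\in\cQ$ obeying the same bounds. Moreover, $T_k^Q(\alpha)\ge3^{-dk}e^{-kb/2}$.
\end{lemma}

\begin{proof}
Bernstein's bound for the growth of a polynomial off $[-1,1]$, used in each coordinate, gives for $z\in\C^d$
\[
|p(z)|\le(1+2|z|_\infty)^{dk}\max_{[-1,1]^d}|p|\le(1+2|z|_\infty)^{dk}e^{kb/2}\|p\|_{k,Q}.
\]
Thus $|p(x)|e^{-kQ(x)/2}<\|p\|_{k,Q}$ as soon as $(1+2|x|)^de^{b-a|x|^2/2}<1$. This determines $R$. The claims about Fekete points follow because $V_k$ has degree at most $k$ in each point. The last claim follows because a monic polynomial has maximum at least $1$ on the unit torus.
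\end{proof}

We shall average over multi-indices as follows. Pick $\theta=(\theta_0,\dots,\theta_d)$ uniformly in the standard simplex, and then draw colors from $\{0,\dots,d\}$ independently with law $\theta$. Let $\alpha$ count the colors $1,\dots,d$ among the first $k$ draws, and let $\gamma$ count them among the next $j$ draws. By Dirichlet's integral,
\begin{equation}\label{urn}
\alpha,\ \gamma,\ \alpha+\gamma\quad\text{are uniformly distributed on}\quad A_k,\ A_j,\ A_{k+j}.
\end{equation}
Put $\varphi(s)=s\log s-s$ and
\[
L_k=\E\log\frac{\alpha!}{k^{|\alpha|}},\qquad \lambda=d\,\E\varphi(\theta_1)=-\frac{d}{d+1}\sum_{i=1}^{d+1}\frac1i .
\]
Stirling's bounds give $0\le\log(m!/k^m)-k\varphi(m/k)\le1+\frac12\log k$ for $0\le m\le k$. Given $\theta$, the ratio $\alpha_i/k$ has mean $\theta_i$ and variance at most $\theta_i/k$. Also $0\le\varphi(s)-\varphi(\theta_i)-\varphi'(\theta_i)(s-\theta_i)\le(s-\theta_i)^2/\theta_i$. Therefore $0\le L_k-k\lambda\le d(2+\frac12\log k)$. Since $2N!\le N^N$ and $N\le(k+1)^d$, we obtain
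\begin{equation}\label{err}
\frac{L_k}{k}\longrightarrow\lambda,\qquad 2\Big(\frac{L_k}{k}-\lambda\Big)+\frac{2\log(2N!)}{kN}\le\varepsilon_k .
\end{equation}

\begin{proposition}\label{PL}
For $Q\in\cQ$ the limit $I^Q=\lim\Delta_k^Q$ exists and is finite. It equals $-2\lim U_k^Q/k$, and $\Delta_k^Q\le I^Q$ for all $k$. Furthermore:
\begin{enumerate}
\item If $t\in(0,1)$ and $Q,Q_0,Q_1\in\cQ$ satisfy \eqref{hyp}, then
\begin{equation}\label{pl}
I^Q\le(1-t)I^{Q_0}+tI^{Q_1}.
\end{equation}
\item If $Q\in\cQ$ is convex, then $\Delta_k^Q\ge I^Q-\varepsilon_k$ for all $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start from Zaharjuta's inequalities
\[
\prod_{\alpha\in A_k}T_k^Q(\alpha)\le\max_{\bx}|V_k(\bx)|\prod_{i}e^{-kQ(x_i)/2}\le N!\prod_{\alpha\in A_k}T_k^Q(\alpha).
\]
For the upper bound, replace each monomial in $V_k$ by an extremal monic polynomial and expand the determinant. For the lower bound, choose the points one at a time. As a function of the new point, each leading minor is the previous minor times a monic polynomial. Taking logarithms,
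\begin{equation}\label{zah}
-\frac{2U_k^Q}{k}-\frac{2\log N!}{kN}\le\Delta_k^Q\le-\frac{2U_k^Q}{k}.
\end{equation}
By \eqref{sub} and \eqref{urn}, the sequence $U_k^Q$ is subadditive. By Lemma~\ref{loc}, $U_k^Q/k$ is bounded below. So $U_k^Q/k$ converges to its infimum, and \eqref{zah} gives the first assertions.

Now take logarithms in Lemma~\ref{key} and average using \eqref{urn}. For $t=j/(k+j)$ this gives
\begin{equation}\label{super}
U_{k+j}^Q-L_{k+j}\ge\big(U_k^{Q_0}-L_k\big)+\big(U_j^{Q_1}-L_j\big).
\end{equation}
Dividing by $k+j$ and letting $k,j\to\infty$ with a fixed ratio proves \eqref{pl} for rational $t$. For general $t$, observe that \eqref{hyp} also holds for any rational $s\in(0,1)$, with $Q_0$ and $Q_1$ replaced by
\[
\frac{1-t}{1-s}\,Q_0\Big(\frac{1-s}{1-t}\,x\Big)\qquad\text{and}\qquad\frac ts\,Q_1\Big(\frac st\,y\Big).
\]
Let $s\to t$ and use the continuity in Lemma~\ref{loc}.

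If $Q$ is convex, we may take $Q_0=Q_1=Q$ in \eqref{super}. Then $U_k^Q-L_k$ is superadditive, so $(U_k^Q-L_k)/k$ is at most its limit $-I^Q/2-\lambda$. Together with \eqref{zah} and \eqref{err}, this proves (2).
\end{proof}

For $d=1$ and $\K=\R$, inequality \eqref{pl} is Ledoux's theorem \cite{L}. Its counterpart for sets in the plane is the Brunn--Minkowski inequality for logarithmic capacity, for which see \cite{A}.

Write $\mu(\bx)=\frac1N\sum_i\delta_{x_i}$. By definition $E^Q\ge I^Q$ on $\cP_2(X)$, and this bound is attained. Indeed, let $\by_k$ be Fekete configurations for $Q$, and let $\mu_Q$ be a weak limit point of $\mu(\by_k)$. It is supported in $B_R$. For $Q'\in\cQ$ we have $\Delta_k^{Q'}\le\Delta_k^Q+\int(Q'-Q)\,d\mu(\by_k)$, and in the limit
\[
I^{Q'}-\int Q'\,d\mu_Q\le I^Q-\int Q\,d\mu_Q .
\]
Hence $E^Q(\mu_Q)=I^Q$. We shall not need to know in advance that $\mu_Q$ is unique.

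Let $\Pi(\mu,\nu)$ be the set of couplings of $\mu$ and $\nu$. For $\pi\in\Pi(\mu,\nu)$, let $\pi_t$ be the law of $(1-t)x+ty$ under $\pi$. We use Kantorovich duality in the following form \cite[Theorem~1.3]{V}. For a continuous cost $c\ge0$, the minimum of $\int c\,d\pi$ over $\Pi(\mu,\nu)$ is the supremum of $\int f\,d\mu+\int g\,d\nu$ over bounded continuous $f,g$ with $f(x)+g(y)\le c(x,y)$. For $c=|x-y|^2$ this minimum is $W_2(\mu,\nu)^2$.

\begin{theorem}\label{coupling}
For all $\mu,\nu\in\cP_2(X)$ and $t\in(0,1)$ there is $\pi\in\Pi(\mu,\nu)$ such that
\[
E(\pi_t)\le(1-t)E(\mu)+tE(\nu).
\]
\end{theorem}

\begin{proof}
Let $\cQ_2$ consist of those $Q\in\cQ$ with $Q\le B(1+|x|^2)$ for some $B>0$. By Lemma~\ref{loc}, replacing $Q$ by $\min(Q,m+a|x|^2)$ with $m$ large leaves $I^Q$ unchanged. So the supremum in \eqref{E} may be restricted to $\cQ_2$.

The function $I^Q-\int Q\,d\pi_t$ is concave in $Q\in\cQ_2$, since $I^Q$ is a limit of minima of affine functions. It is affine and continuous in $\pi$ on the compact convex set $\Pi(\mu,\nu)$, since $|x|^2+|y|^2$ is uniformly integrable there. The minimax theorem \cite{Fan} therefore gives
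\[
\min_\pi E(\pi_t)=\sup_{Q\in\cQ_2}\Big\{I^Q-\max_\pi\int Q\,d\pi_t\Big\}.
\]
Fix $Q\in\cQ_2$ and $\eta>0$. Take $f,g$ which are optimal up to $\eta$ for the cost
\[
c(x,y)=B(1+|x|^2+|y|^2)-Q((1-t)x+ty)\ge0.
\]
Define $Q_0,Q_1\in\cQ_2$ by $(1-t)Q_0=B(1+|x|^2)-f$ and $tQ_1=B|y|^2-g$. Then \eqref{hyp} holds, and
\[
(1-t)\int Q_0\,d\mu+t\int Q_1\,d\nu\le\max_\pi\int Q\,d\pi_t+\eta .
\]
By \eqref{pl} and \eqref{E},
\[
I^Q\le(1-t)E^{Q_0}(\mu)+tE^{Q_1}(\nu)\le(1-t)E(\mu)+tE(\nu)+\max_\pi\int Q\,d\pi_t+\eta .\qedhere
\]
\end{proof}

\begin{theorem}\label{TQ}
Let $Q:X\to\R$ be such that $Q-\rho|x|^2$ is convex, where $\rho>0$. Then for every $\mu\in\cP_2(X)$,
\begin{equation}\label{tal}
\rho\,W_2(\mu,\mu_Q)^2\le E^Q(\mu)-I^Q .
\end{equation}
In particular $\mu_Q$ is the only minimizer of $E^Q$. If in addition $Q$ is $C^1$, then for every $C^1$ potential $P\in\cQ$,
\begin{equation}\label{lsi}
E^Q(\mu_P)-I^Q\le\frac1{4\rho}\int|\nabla Q-\nabla P|^2\,d\mu_P .
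\end{equation}
Both constants are optimal in every dimension.
\end{theorem}

\begin{proof}
Note that $Q\in\cQ$. For $t\in(0,1)$, let $\pi$ be the coupling of $\mu_Q$ and $\mu$ from Theorem~\ref{coupling}. By the convexity of $Q-\rho|x|^2$,
\[
I^Q\le E^Q(\pi_t)\le(1-t)I^Q+tE^Q(\mu)-\rho\,t(1-t)\int|x-y|^2\,d\pi .
\]
Hence $\rho(1-t)W_2(\mu,\mu_Q)^2\le E^Q(\mu)-I^Q$, and $t\to0$ gives \eqref{tal}.

For \eqref{lsi}, let $\pi$ be the coupling of $\mu_P$ and $\mu_Q$ from the same theorem. From
\[
E^P(\mu_P)\le E^P(\pi_t)\le(1-t)E(\mu_P)+tE(\mu_Q)+\int P\,d\pi_t
\]
we get, as $t\to0$,
\[
E(\mu_P)-E(\mu_Q)\le\frac1t\Big(\int P\,d\pi_t-\int P\,d\mu_P\Big)=\int\nabla P(x)\cdot(y-x)\,d\pi+o(1).
\]
The error is uniform in $\pi$ because both marginals have compact support. Add to this the integral of $Q(x)-Q(y)\le-\nabla Q(x)\cdot(y-x)-\rho|y-x|^2$. The inequality $v\cdot w-\rho|w|^2\le|v|^2/(4\rho)$ then yields \eqref{lsi}.

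Finally, let $Q=\rho|x|^2$. By uniqueness, $\mu_Q$ is symmetric. Since $V_k$ is invariant under translations, so is $E$. For $P=\rho|x-v|^2$, the measure $\mu_P$ is the translate of $\mu_Q$ by $v$. With $\mu=\mu_P$, all four terms in \eqref{tal} and \eqref{lsi} equal $\rho|v|^2$.
\end{proof}

\begin{remark}
On the real line, $P'$ is twice the Hilbert transform of $\mu_P$ on its support, and \eqref{lsi} is Biane's free logarithmic Sobolev inequality \cite{Bi}. The coupling in Theorem~\ref{coupling} may depend on $t$, and we do not claim that it is optimal for $W_2$. The proof of \eqref{tal} needs only that its cost is at least the optimal one.
\end{remark}

The error in Proposition~\ref{PL}(2) is the same for all convex potentials. This allows us to pass to finite configurations.

\begin{theorem}\label{TQd}
Let $Q-\rho|x|^2$ be convex, where $\rho>0$. For every $k\ge1$ and $\bx\in X^N$,
\begin{equation}\label{dtal}
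\rho\,W_2(\mu(\bx),\mu_Q)^2\le E_k^Q(\bx)-I^Q+\varepsilon_k .
\end{equation}
In particular, every Fekete configuration $\by$ satisfies $W_2(\mu(\by),\mu_Q)^2\le\varepsilon_k/\rho$.
\end{theorem}

\begin{proof}
Let $f$ be bounded and continuous, and put $g(y)=\inf_x\{\rho|x-y|^2-f(x)\}$. Then $g$ is bounded, and $\rho|y|^2-g(y)$ is a supremum of affine functions. So $Q-g$ is convex and belongs to $\cQ$. Applying \eqref{tal} to $\nu=\mu_{Q-g}$,
\[
I^{Q-g}=E^Q(\nu)-\int g\,d\nu\ge I^Q+\rho W_2(\nu,\mu_Q)^2-\int g\,d\nu\ge I^Q+\int f\,d\mu_Q .
\]
Proposition~\ref{PL}(2), applied to $Q-g$, now gives
\[
E_k^Q(\bx)-\int g\,d\mu(\bx)\ge\Delta_k^{Q-g}\ge I^Q+\int f\,d\mu_Q-\varepsilon_k .
\]
Taking the supremum over $f$ proves \eqref{dtal}. The last assertion follows from $\Delta_k^Q\le I^Q$.
\end{proof}

\section{The Symmetrized Inequality}

In this section
\[
G(x)=\kappa|x|^2,\qquad\text{where $\kappa=\tfrac12$ if $\K=\R$ and $\kappa=1$ if $\K=\C$,}
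\]
and $\sigma=\mu_G$. We identify $\sigma$ in Corollary~\ref{sigma}. Let $du$ be the Haar probability measure on the group $\{u\in\K:|u|=1\}$, which is $\{\pm1\}$ or the circle. For a scalar or a matrix $A$, we write $A\nu$ for the image of $\nu$ under $x\mapsto Ax$. Let $\langle x,y\rangle$ be the standard inner product of $\K^d$, linear in $x$, and set
\[
\Cor(\mu,\nu)=\max_{\pi\in\Pi(\mu,\nu)}\int\operatorname{Re}\langle x,y\rangle\,d\pi .
\]
Thus
\begin{equation}\label{WC}
\kappa W_2(\mu,\nu)^2=\int G\,d\mu+\int G\,d\nu-2\kappa\Cor(\mu,\nu).
\end{equation}
The main step is to bound a product of two Vandermonde determinants by a transport cost.

\begin{lemma}\label{det}
For $\bx,\by\in X^N$, let $s=\int\Cor(\mu(\bx),u\mu(\by))\,du$. Then
\[
|V_k(\bx)V_k(\by)|\le2\,N!\,\exp\big(NL_k+\kappa kNs\big).
\]
\end{lemma}

\begin{proof}
For a permutation $\tau$, put $S_\tau=\sum_i\langle x_i,y_{\tau(i)}\rangle$. Each permutation defines a coupling, so
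\begin{equation}\label{perm}
\operatorname{Re}(\bar uS_\tau)\le N\Cor(\mu(\bx),u\mu(\by))\qquad\text{for }|u|=1.
\end{equation}
Consider the entire function
\[
F(\zeta)=\det\big(e^{\zeta\langle x_i,y_j\rangle}\big)_{i,j\le N}=\sum_\tau\sgn(\tau)\,e^{\zeta S_\tau}.
\]
Insert $e^{\zeta\langle x,y\rangle}=\sum_{\alpha\in\N^d}\zeta^{|\alpha|}x^\alpha\bar y^\alpha/\alpha!$ and apply the Cauchy--Binet formula. Among all sets of $N$ multi-indices, only $A_k$ has the smallest total degree $l=\sum_{\alpha\in A_k}|\alpha|$. Therefore
\begin{equation}\label{order}
F(\zeta)=c\,\zeta^l+O(\zeta^{l+1}),\qquad c=\frac{V_k(\bx)\overline{V_k(\by)}}{\prod_{\alpha\in A_k}\alpha!}.
\end{equation}
Since $\prod_\alpha\alpha!=k^le^{NL_k}$, it suffices to show that $|c|\,k^l\le2N!\,e^{\kappa kNs}$.

Let $\K=\C$. The function $\log|F(\zeta)/\zeta^l|$ is subharmonic. Averaging it over the circle $|\zeta|=k$ and using \eqref{perm},
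\[
\log(|c|\,k^l)\le\int\log|F(k\bar u)|\,du\le\log N!+kNs .
\]

Let $\K=\R$. By \eqref{order}, the sum $\sum_\tau\sgn(\tau)S_\tau^m$ vanishes for $m<l$ and equals $l!\,c$ for $m=l$. Hence
\[
\sum_\tau\sgn(\tau)\,q(S_\tau)=l!\,c
\]
for every monic polynomial $q$ of degree $l$ in one variable. By \eqref{perm} with $u=\pm1$, all the $S_\tau$ lie in an interval of length $2Ns$. Take for $q$ the monic Chebyshev polynomial of this interval, whose maximum modulus there is $2(Ns/2)^l$. Then
\[
|c|\,k^l\le2N!\,\frac{(kNs/2)^l}{l!}\le2N!\,e^{kNs/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{S}
We have $I^G=\frac{d}{d+1}\sum_{i=1}^{d+1}\frac1i$. For all $\mu,\nu\in\cP_2(X)$,
\begin{equation}\label{sym}
\kappa\int W_2(\mu,u\nu)^2\,du\le\big(E^G(\mu)-I^G\big)+\big(E^G(\nu)-I^G\big).
\end{equation}
Equality holds if $\mu=A\sigma$ and $\nu$ is a translate of $(A^*)^{-1}\sigma$, for any $A\in GL_d(\K)$. Moreover, for all $k\ge1$ and $\bx,\by\in X^N$,
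\begin{equation}\label{dsym}
\kappa\int W_2(\mu(\bx),u\mu(\by))^2\,du\le E_k^G(\bx)+E_k^G(\by)-2I^G+\varepsilon_k .
\end{equation}
\end{theorem}

If one of the two measures is invariant under the scalars $u$, the left side of \eqref{sym} is $\kappa W_2(\mu,\nu)^2$. On $\R^d$ this is \eqref{i2}, and the further choice $\nu=\sigma$ returns \eqref{tal} for $G$.

\begin{proof}
Lemma~\ref{det}, \eqref{WC} and \eqref{err} give
\[
\kappa\int W_2(\mu(\bx),u\mu(\by))^2\,du\le E_k^G(\bx)+E_k^G(\by)+2\lambda+\varepsilon_k .
\]
Taking $\bx=\by$ to be a Fekete configuration shows that $I^G\ge-\lambda$.

For the opposite inequality, let $D$ be the real dimension of $X$, and let $\Gamma$ be the Gaussian probability measure proportional to $e^{-(k+1)G}dx$. Its monic orthogonal polynomials are products of Hermite polynomials if $\K=\R$, and monomials if $\K=\C$. In both cases their squared norms are $\alpha!/(k+1)^{|\alpha|}$. So every $\alpha$-monic $p$ satisfies
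\[
\frac{\alpha!}{(k+1)^{|\alpha|}}\le\int|p|^2\,d\Gamma\le\|p\|_{k,G}^2\int e^{kG}\,d\Gamma=(k+1)^{D/2}\|p\|_{k,G}^2 .
\]
It follows that $2U_k^G\ge L_k-1-\frac D2\log(k+1)$, and hence $I^G\le-\lambda$. This proves the formula for $I^G$, and also \eqref{dsym}.

We turn to \eqref{sym}. Denote its left side by $\Phi(\mu,\nu)$, and fix $\eta>0$. For each $u$ choose bounded continuous $f_u,g_u$ with $f_u(x)+g_u(y)\le|x-y|^2$ and
\[
\int f_u\,d\mu+\int g_u(uy)\,\nu(dy)>W_2(\mu,u\nu)^2-\eta .
\]
A pair which works for one $u$ also works for nearby $u$. By compactness, we may therefore take $u\mapsto(f_u,g_u)$ to be a step function. Then $f=\kappa\int f_u\,du$ and $g(y)=\kappa\int g_u(uy)\,du$ are bounded and continuous. They satisfy
\[
\int f\,d\mu'+\int g\,d\nu'\le\Phi(\mu',\nu')\qquad\text{for all }\mu',\nu'\in\cP_2(X),
\]
with equality up to $\eta$ at $(\mu,\nu)$. Now \eqref{dsym} gives $\Delta_k^{G-f}+\Delta_k^{G-g}\ge2I^G-\varepsilon_k$. Letting $k\to\infty$ and using \eqref{E},
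\[
2I^G\le I^{G-f}+I^{G-g}\le E^G(\mu)+E^G(\nu)-\Phi(\mu,\nu)+\eta .
\]
This proves \eqref{sym}. By \eqref{WC}, it can be rewritten as
\begin{equation}\label{sym2}
E(\mu)+E(\nu)+2\kappa\int\Cor(\mu,u\nu)\,du\ge2I^G .
\end{equation}

It remains to check the cases of equality. A linear map $A$ multiplies $V_k$ by $(\det A)^{kN/(d+1)}$, so $E(A\mu)=E(\mu)-\frac2{d+1}\log|\det A|$. For $\mu=A\sigma$ and $\nu=(A^*)^{-1}\sigma$ we thus have $E(\mu)+E(\nu)=2E(\sigma)$. Also $2\kappa|\langle x,y\rangle|\le G(A^{-1}x)+G(A^*y)$, so the last term on the left of \eqref{sym2} is at most $2\int G\,d\sigma$. Hence equality holds. Translating $\nu$ changes nothing in \eqref{sym2}, because $\mu$ is centered.
\end{proof}

Applying \eqref{sym2} to $\mu_P$ and $\mu_Q$ gives a Blaschke--Santal\'o inequality for weighted transfinite diameters.

\begin{corollary}
If $P,Q\in\cQ$ satisfy $P(x)+Q(y)\ge2\kappa|\langle x,y\rangle|$ for all $x,y\in X$, then
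\[
I^P+I^Q\ge2I^G,
\]
with equality for $P=G\circ A^{-1}$ and $Q=G\circ A^*$. On $\R^d$ the hypothesis holds whenever $P$ is even and $P(x)+Q(y)\ge x\cdot y$.
\end{corollary}

\begin{remark}
On the real line, Diez \cite{Di} obtains \eqref{i2} assuming only that one of the measures is centered, so for $d=1$ his result is stronger than ours. We do not know whether centering suffices on $\R^d$ for $d\ge2$. The multivariate inequality in \cite{Di} concerns the free entropy of noncommuting variables, which is a different functional from $E$.
\end{remark}

\section{Discrete Energy for $\beta$-Ensembles}

Fix $\beta>0$. The $\beta$-ensemble of degree $k$ with potential $Q$ is the probability measure $\mathbb P_k$ on $X^N$ with density
\[
\frac1{Z_k}|V_k(\bx)|^\beta\exp\Big(-\frac{\beta k}{2}\sum_{i=1}^NQ(x_i)\Big)=\frac1{Z_k}\exp\Big(-\frac{\beta kN}{2}E_k^Q(\bx)\Big).
\]
For $d=1$ these are the usual log-gases on the line and in the plane. For $\beta=2$ they are determinantal in every dimension.

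\begin{theorem}\label{B}
Let $Q-\rho|x|^2$ be convex, where $\rho>0$. There is $C=C(Q,\beta,d)$ such that for all $k\ge\max(2,4/\beta)$ and $r\ge0$, each of the events
\[
\Big\{|E_k^Q(\bx)-I^Q|>r+\frac{C\log k}{k}\Big\},\qquad\Big\{\rho\,W_2(\mu(\bx),\mu_Q)^2>r+\frac{C\log k}{k}\Big\}
\]
has probability at most $\exp\big(-(\beta k/2-1)Nr\big)$. Consequently, $|E_k^Q-I^Q|$ and $W_2(\mu(\bx),\mu_Q)^2$ are almost surely $O(\log k/k)$.
\end{theorem}

\begin{proof}
Below, $c$ and $C$ are positive constants independent of $k$, and $D$ is the real dimension of $X$. We first claim that for every polynomial $p\neq0$ of degree at most $k$,
\begin{equation}\label{nik}
\int_X\big(|p|e^{-kQ/2}\big)^\beta\,dx\ge c\,k^{-3D}\,\|p\|_{k,Q}^\beta .
\end{equation}
Let $x_0\in B_R$ be a maximum point of $|p|e^{-kQ/2}$, and consider the cube of half-side $1/k$ centered at $x_0$. Since $Q$ is convex, it is locally Lipschitz, so $kQ$ has bounded oscillation on this cube. Hence $|p|\le C|p(x_0)|$ there. Markov's inequality, used in each real coordinate, gives $|\nabla p|\le Ck^3|p(x_0)|$ on the cube. So $|p|\ge|p(x_0)|/2$ on a cube of side $ck^{-3}$ around $x_0$, and \eqref{nik} follows.

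Apply \eqref{nik} to $V_k$ in each of the $N$ points in turn. As $\Delta_k^Q\le I^Q$, we get
\[
Z_k\ge(ck^{-3D})^N\exp\Big(-\frac{\beta kN}{2}I^Q\Big).
\]
On the other hand, $E_k^Q(\bx)\ge\Delta_k^{Q/2}+\frac1{2N}\sum_iQ(x_i)$, and $\Delta_k^{Q/2}$ is bounded. Therefore $\int e^{-NE_k^Q}d\bx\le e^{CN}$. For $s\ge0$ it follows that
\begin{align*}
\mathbb P_k\big(E_k^Q>I^Q+s\big)&\le Z_k^{-1}\,e^{-(\beta k/2-1)N(I^Q+s)}\int e^{-NE_k^Q}\,d\bx\\
&\le\exp\big(CN\log k-(\beta k/2-1)Ns\big).
\end{align*}
Since $\beta k/2-1\ge\beta k/4$, the term $CN\log k$ is absorbed by taking $s=r+4C\log k/(\beta k)$. This bounds the upper tail of the energy. Theorem~\ref{TQd} shows that $E_k^Q\ge I^Q-\varepsilon_k$ always, and converts the upper tail into the bound on $W_2$. The last assertion follows from the Borel--Cantelli lemma with $r=\log k/k$.
\end{proof}

The leading factor $\beta kN/2$ in the exponent cannot be increased. For $Q=\rho|x|^2$, the barycenter $m$ of the points is Gaussian with density proportional to $\exp(-\beta kN\rho|m|^2/2)$, and $W_2(\mu(\bx),\mu_Q)\ge|m|$.

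We finish by recovering from Theorem~\ref{B} the classical form of the extremal measure $\sigma$ of Section~3.

\begin{corollary}\label{sigma}
On $\C^d$, $\sigma$ is the uniform measure on the unit ball. On $\R^d$, $\sigma$ has density proportional to $(4-|x|^2)_+^{d/2}$, and for every $\mu\in\cP_2(\R^d)$,
\[
\frac12W_2(\mu,\sigma)^2\le\frac12\int|x|^2\,d\mu+E(\mu)-\frac{d}{d+1}\sum_{i=1}^{d+1}\frac1i .
\]
\end{corollary}

\begin{proof}
Take $\beta=2$ and $Q=G$. By Theorem~\ref{B}, the mean of $\mu(\bx)$ converges weakly to $\sigma$. The ensemble is determinantal, so this mean equals $\frac1N\sum_{\alpha\in A_k}|h_\alpha|^2\,d\Gamma$. Here $\Gamma$ is the Gaussian measure proportional to $e^{-kG}dx$, and the $h_\alpha$ are its orthonormal polynomials.

Suppose that $\alpha/k\to(\theta_1,\dots,\theta_d)$, and let $\phi_1,\dots,\phi_d$ be independent uniform angles. If $\K=\C$, the $h_\alpha$ are multiples of monomials, and the moments of $|h_\alpha|^2d\Gamma$ converge to those of $z=(\sqrt{\theta_i}\,e^{\sqrt{-1}\phi_i})_{i\le d}$. If $\K=\R$, the recurrence $xh_m=\sqrt{(m+1)/k}\,h_{m+1}+\sqrt{m/k}\,h_{m-1}$ in each coordinate shows that they converge to those of $2\operatorname{Re}z$.

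Averaging over $\alpha\in A_k$ makes $\theta$ uniform on the simplex, and then $z$ is uniform on the unit ball of $\C^d$. The density of $2\operatorname{Re}z$ is proportional to $(4-|x|^2)_+^{d/2}$. The displayed inequality is \eqref{tal} with the value of $I^G$ from Theorem~\ref{S}. For $d=1$ it is the inequality of \cite{BV}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M.~Akman, \emph{Brunn--Minkowski inequality for $p$-capacity of compact sets}, arXiv:2610.28421.

\bibitem{ANR} N.~Alon, M.~B.~Nathanson and I.~Z.~Ruzsa, \emph{The polynomial method and restricted sums of congruence classes}, J. Number Theory \textbf{56} (1996), 404--417.

\bibitem{Be} R.~J.~Berman, \emph{Determinantal point processes and fermions on complex manifolds: large deviations and bosonization}, Comm. Math. Phys. \textbf{327} (2014), 1--47.

\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

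\bibitem{BBGZ} R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. IH\'ES \textbf{117} (2013), 179--245.

\bibitem{BBW} R.~Berman, S.~Boucksom and D.~Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. \textbf{207} (2011), 1--27.

\bibitem{Bi} P.~Biane, \emph{Logarithmic Sobolev inequalities, matrix models and free entropy}, Acta Math. Sin. (Engl. Ser.) \textbf{19} (2003), 497--506.

\bibitem{BV} P.~Biane and D.~Voiculescu, \emph{A free probability analogue of the Wasserstein metric on the trace-state space}, Geom. Funct. Anal. \textbf{11} (2001), 1125--1138.

\bibitem{BL} T.~Bloom and N.~Levenberg, \emph{Pluripotential energy and large deviation}, Indiana Univ. Math. J. \textbf{62} (2013), 523--550.

\bibitem{CHM} D.~Chafa\"\i, A.~Hardy and M.~Ma\"\i da, \emph{Concentration for Coulomb gases and Coulomb transport inequalities}, J. Funct. Anal. \textbf{275} (2018), 1447--1483.

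\bibitem{Di} C.-P.~Diez, \emph{A sharp symmetrized free transport-entropy inequality for the semicircular law}, arXiv:2410.02715.

\bibitem{DMN} T.-C.~Dinh, X.~Ma and V.-A.~Nguy\^en, \emph{Equidistribution speed for Fekete points associated with an ample line bundle}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 545--578.

\bibitem{DN} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Large deviations principle for some beta-ensembles}, arXiv:1603.03643.

\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{39} (1953), 42--47.

\bibitem{F} M.~Fathi, \emph{A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure}, Electron. Commun. Probab. \textbf{23} (2018).

\bibitem{HPU} F.~Hiai, D.~Petz and Y.~Ueda, \emph{Free transportation cost inequalities via random matrix approximation}, Probab. Theory Related Fields \textbf{130} (2004), 199--221.

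\bibitem{La} M.~Laurent, \emph{Linear forms in two logarithms and interpolation determinants}, Acta Arith. \textbf{66} (1994), 181--199.

\bibitem{L} M.~Ledoux, \emph{A (one-dimensional) free Brunn--Minkowski inequality}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 301--304.

\bibitem{LO} N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016), 425--464.

\bibitem{LCCV} J.~Liu, T.~A.~Courtade, P.~W.~Cuff and S.~Verd\'u, \emph{A forward-reverse Brascamp--Lieb inequality: entropic duality and Gaussian optimality}, Entropy \textbf{20} (2018), 418.

\bibitem{P} I.~Popescu, \emph{Talagrand inequality for the semicircular law and energy of the eigenvalues of beta ensembles}, Math. Res. Lett. \textbf{14} (2007), 1023--1032.

\bibitem{T} M.~Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. \textbf{6} (1996), 587--600.

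\bibitem{V} C.~Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, Amer. Math. Soc., 2003.

\bibitem{WN} D.~Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 1111--1161.

\bibitem{Z} V.~P.~Zaharjuta, \emph{Transfinite diameter, \v Ceby\v sev constants, and capacity for compacta in $\C^n$}, Math. USSR Sb. \textbf{25} (1975), 350--364.

\end{thebibliography}

\end{document}
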